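# A short proof of the Ozawa–Shimokawa surgery theorem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M\subset S^3$ be a compact connected 3-manifold with connected boundary. We show by a short induction that some $\pm1$-surgery on a boundary link in $M$ turns $M$ into a handlebody and $S^3$ into $S^3$. This strengthens both existence statements in the main theorem of Ozawa and Shimokawa, and it does not use the Poincaré conjecture. It also shows that the remaining implication of their theorem is false as stated. We give a corrected equivalence with a short proof.

## 1. Introduction

All submanifolds are tame, and homology has integer coefficients. A *region* is a compact connected 3-submanifold $M\subset S^3$ with nonempty connected boundary. Its *genus* $g$ is the genus of $\partial M$. The following terms are from [OS].

- A *completely disjoint spanning surface system*, or here simply a *disjoint system*, consists of $g$ disjoint connected orientable surfaces $F_1,\dots,F_g$ properly embedded in $M$. Each $\partial F_i$ is one loop, and $\partial M\setminus\bigcup\partial F_i$ is connected.
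- A link $L\subset M$ is *null-homologous* if $[L]=0$ in $H_1(M)$. It is *completely null-homologous* if each component is null-homologous.
- A link is *reflexive* if a nontrivial Dehn surgery on it yields $S^3$. Such a surgery is a *$1/\mathbb Z$-surgery* if every coefficient has the form $1/n$.

### Previous results

The main theorem of Ozawa and Shimokawa [OS], as stated in the arXiv version, makes three assertions about a region $M$.

> **(1)** There is a null-homologous reflexive link in $M$ on which a $1/\mathbb Z$-surgery turns $M$ into a handlebody.
>
> **(2a)** If $M$ has a disjoint system, there is such a link that is completely null-homologous.
>
> **(2b)** Conversely, if there is such a link that is completely null-homologous, then $M$ has a disjoint system.

They also remark that the link in (2a) can be chosen to miss the given system. Assertion (1) refines Fox's re-embedding theorem [F].

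The argument in [OS] is the only one I know. For (1), it uses maximal compression bodies, surgeries on both sides of $\partial M$, handcuff spines, a normal form for their Seifert surfaces, and a theorem of Lei. For (2a), it also uses a degree-one map and the Poincaré conjecture.

Ozawa [O] later showed that a closed surface can be unknotted by successive twists along unknots if both sides of the surface may be used. He also showed that such twists on one side do not always suffice.

### New results

A *boundary link in $M$* is a link whose components bound disjoint Seifert surfaces in the interior of $M$. A *$\pm1$-surgery* has coefficient $+1$ or $-1$ on each component. A subscript $L$ denotes the result of surgery on $L$.

**Theorem A.** *Every region $M$ contains a boundary link $L$ with a $\pm1$-surgery such that $S^3_L\cong S^3$ and $M_L$ is a handlebody.*

We allow the empty link in proofs. A small unknot with coefficient $1$ can always be added at the end.

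**Corollary.** *Assertions (1) and (2a) hold, and the hypothesis of (2a) is unnecessary. Assertion (2b) is false.*

*Proof.* The link in Theorem A is reflexive and completely null-homologous, and its surgery is a $1/\mathbb Z$-surgery. This proves the first sentence.

If (2b) held, every region would therefore have a disjoint system. But Lambert [La] constructed a genus two handlebody in $S^3$ whose exterior has none, as [OS] itself recalls. Benedetti and Frigerio [BF, §3] give infinitely many such handlebodies. ∎

So the theorem cannot be proved exactly as stated. The argument for (2b) in [OS] tubes the meridian discs of $M_L$ along the cores of the surgery solid tori. However, a null-homologous core may cross two discs in the pattern $xyx^{-1}y^{-1}$. A tube joining the two punctures of one disc then runs through the other disc. The repair is to require the cores to be null-*homotopic*.

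**Theorem B.** *For a region $M$, the following are equivalent.*

1. *$M$ has a disjoint system.*
2. *There is a completely null-homologous link $L\subset M$ with a $1/\mathbb Z$-surgery such that $S^3_L\cong S^3$, the manifold $M_L$ is a handlebody, and the core of each surgery solid torus is null-homotopic in $M_L$.*

*Moreover, $L$ can be chosen to miss any given disjoint system, with all coefficients $\pm1$.*

Theorem A is proved in Sections 2 and 3 by one induction on the genus. It uses two operations on an arc, a crossing change and an annulus twist, and every surgery takes place inside $M$. The proof needs none of the tools from [OS] listed above, and it does not assume Fox's re-embedding theorem.

Theorem B is proved independently in Section 4. It includes the remark of [OS] about missing the given system. Its proof does use the Poincaré conjecture, and we show that this is unavoidable for that remark.

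**Sources of the ideas.** Compressing a surface and rerouting the dual arcs is the classical approach to re-embedding [F, ST]. Crossing changes on a dual arc are used in [O]. Annulus twists are standard; see [Os]. Lemma 1 is a standard device in the theory of surgery equivalence; compare [Ma, CGO]. Surgery on null-homotopic links is related to disjoint Seifert surfaces in [GK] and to degree-one maps in [G].

## 2. Three lemmas

Write $\nu(\cdot)$ for a thin open regular neighbourhood. We use Alexander's theorem that a region of genus $0$ is a ball, together with three standard facts.

**(C)** A closed, possibly disconnected surface $S\subset S^3$ with a component of positive genus has a *compressing disc*: a disc $D$ such that $D\cap S=\partial D$ is essential in $S$. This is the usual consequence of the loop theorem and $\pi_1(S^3)=1$.

**(S)** Cut a region of genus $g$ along a proper disc $D$. If $\partial D$ is nonseparating, the result is a region of genus $g-1$. Otherwise it is two regions whose genera sum to $g$. In the second case $D$ separates because $D$ and one side of $\partial D$ form a closed surface in $S^3$.

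**(P)** In the interior of a 3-manifold, a compact surface with no closed component can be isotoped off a regular neighbourhood of any graph or proper arc. Indeed, the surface shrinks towards a one-dimensional spine, and two 1-complexes in general position are disjoint.

Let $M$ be a compact 3-submanifold of a closed orientable 3-manifold $Y$. Write
$$(Y,M)\to(Y',M')$$
if some $\pm1$-surgery on a boundary link in $M$ produces a pair homeomorphic to $(Y',M')$. Coefficients are measured using the longitudes given by the Seifert surfaces. In $S^3$ this is the usual convention. When $Y=Y'=S^3$, we write simply $M\to M'$. Theorem A says that for every region $M$ there is a handlebody $H$ with $M\to H$.

**Lemma 1.** *The relation $\to$ is transitive.*

*Proof.* Let $L\subset M$ and $L'\subset M_L$ be boundary links, and let $F$ and $F'$ be the unions of their disjoint Seifert surfaces.

A slope $\pm1$ meets the longitude once. Hence $F\setminus\nu(L)$ extends in $M_L$ to disjoint Seifert surfaces $F^*$ for the cores of the new solid tori. These solid tori and $F\setminus\nu(L)$ lie in a regular neighbourhood of $F^*$, which is also a regular neighbourhood of a graph.

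By (P), isotope $F'$ off this neighbourhood. Now $F'$ lies in $M$ and misses $F$, so $L\cup L'$ is a boundary link in $M$. The longitudes of $L'$ are still given by $F'$, so its coefficients are still $\pm1$. ∎

In the next two lemmas, an isotopy of a proper arc may slide its ends along the boundary. This does not change the isotopy class in $S^3$ of the arc's exterior.

**Lemma 2 (crossing changes).** *Let $a$ be a proper arc in a handlebody $H\subset S^3$. Then $H\setminus\nu(a)\to H'$ for some handlebody $H'$.*

*Proof.* Let $b$ be a boundary-parallel arc with the same ends as $a$. Then $H\setminus\nu(b)$ is a handlebody. Dragging one end of $b$ around a loop in $\partial H$ multiplies its homotopy class by that loop. Since $\pi_1(\partial H)\to\pi_1(H)$ is onto, we may assume that $a$ and $b$ are homotopic rel ends. They then differ by isotopies and finitely many crossing changes of the arc with itself.

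Each crossing change is effected by $\pm1$-surgery on the boundary $K$ of a small disc that the arc crosses twice, in opposite directions. As $K$ is an unknot in a ball, this surgery does not change the pair $(S^3,H)$. Tubing the disc along the subarc between its two punctures gives a Seifert surface for $K$ in the exterior of the arc. Lemma 1 now gives $H\setminus\nu(a)\to H\setminus\nu(b)$. ∎

**Lemma 3 (annulus twist).** *Let $N\subset S^3$ be a compact connected 3-manifold with exactly two boundary components. If $a$ and $b$ are proper arcs joining these components, then $N\setminus\nu(a)\to N\setminus\nu(b)$.*

*Proof.* **Positioning the arcs.** Slide the ends of $b$ to those of $a$. Since $H_1(S^3)=0$, the Mayer–Vietoris sequence shows that $H_1(\partial N)\to H_1(N)$ is onto. So, after dragging the ends of $b$ around loops in the two boundary components, we may assume that the cycle $a-b$ is null-homologous in $N$.

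After a further isotopy, $a$ and $b$ share an initial and a final segment and are otherwise disjoint. Thus $a\cup b$ is a knot $c$ with two tails, and $[c]=0$ in $H_1(N)$.

Let $S^1=\mathbb R/\mathbb Z$, and let $D^2\subset\mathbb C$ be the unit disc. Choose a zero-framed tubular neighbourhood $T=S^1\times D^2$ of $c=S^1\times\{0\}$ that meets the tails in $\{0\}\times[-1,0]$ and $\{\frac12\}\times[0,1]$. Both $a\cap T$ and $b\cap T$ run across the annulus $A=S^1\times[-1,1]$, and they go opposite ways around $c$. So, up to isotopy rel ends, they differ by one Dehn twist of $A$.

**The twist.** Put $c_\pm=S^1\times\{\pm i/2\}$ and $L=c_+\cup c_-$. Let $P$ be $D^2$ with small open discs about $\pm i/2$ removed. Choose $u:P\to S^1$ that is zero outside a thin vertical strip joining the two holes and winds once around $S^1$ across the strip. Define
$$h(t,z)=(t+u(z),\,z)\qquad\text{on } S^1\times P .$$
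This homeomorphism is the identity on $\partial T$, so it extends by the identity to the exterior of $L$ in $S^3$. It restricts to a Dehn twist of $A$. Replacing $u$ by $-u$ if necessary, we have that $h(a)$ is isotopic to $b$ in $N$.

The map $u$ has degree $\pm1$ around each hole. Hence the curves that $h$ sends to the meridians of $L$ have slopes $\pm1$. For the surgery with these slopes, $h$ extends to a homeomorphism
$$(S^3_L,\,N_L,\,a)\cong(S^3,\,N,\,h(a)).$$

**The Seifert surfaces.** Put $M=N\setminus\nu(a)$. The kernel of $H_1(M)\to H_1(N)$ is generated by the meridian of $a$. This meridian bounds a punctured component of $\partial N$, so the kernel is zero. Therefore each of $c_+$ and $c_-$ is null-homologous in $M$ and bounds a Seifert surface there.

Since $\operatorname{lk}(c_+,c_-)=0$, we can tube the surface for $c_-$ along $c_+$ until it misses $c_+$. It then survives the surgery on $c_+$, with the same longitude. So the surgeries on $c_+$ and then on $c_-$ are each an instance of $\to$ for pairs. Apply Lemma 1. ∎

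## 3. Proof of Theorem A

We induct on the genus $g$ of $M$, using Lemma 1 to combine surgeries. If $g=0$, then $M$ is a ball. Suppose that $g>0$, and let $X=\overline{S^3\setminus M}$ be the complementary region.

**Case 1: $M$ contains a compressing disc for $\partial M$.**

By (S), cutting along this disc gives one or two regions of smaller genus. Apply the induction hypothesis to the first. The ambient manifold is again $S^3$, so we can then apply it to the second, if there is one. All the Seifert surfaces used lie inside $M$. The surgered $M$ is connected and consists of one or two handlebodies with a 1-handle attached. It is therefore a handlebody.

**Case 2: $X$ contains a proper disc with nonseparating boundary.**

Add a neighbourhood of this disc to $M$ as a 2-handle. This gives a region $N$ of genus $g-1$ with $M=N\setminus\nu(a)$, where $a$ is the cocore arc. By induction, $N\to H$ for a handlebody $H$. By (P), the Seifert surfaces of the surgery link can be isotoped off the 2-handle. Hence $M\to H\setminus\nu(a)$, and Lemma 2 finishes this case.

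**Case 3: every proper disc in $X$ has separating boundary.**

We reduce to Case 1. Cut $X$ along $k\ge0$ disjoint discs into regions $X_0,\dots,X_k$ of positive genus, with $k$ as large as possible. A maximum exists because the genera sum to $g$.

No $X_i$ contains a compressing disc for its boundary. Such a disc could be isotoped off the copies of the cutting discs, so it would be a proper disc in $X$. If its boundary were nonseparating in $\partial X_i$, it would be nonseparating in $\partial X$. If its boundary were separating, $k$ would not be maximal.

Let $N$ be the closure of $S^3\setminus\bigcup X_i$. Then
$$M=N\setminus\nu(a_1\cup\dots\cup a_k),$$
where the arcs $a_j$ are dual to the cutting discs. The graph with vertices $X_i$ and edges $a_j$ is a tree. By (C), $\partial N$ has a compressing disc $D$, and by the previous paragraph $D\subset N$. Number the regions so that $\partial D\subset\partial X_0$, and put $D$ in general position with the arcs.

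Suppose that $a_j$ meets $D$. Construct a new arc $b$ as follows. Start at the end of $a_j$ that is farther from $X_0$ in the tree. Follow $a_j$ until just before it first meets $D$. Then run parallel to $D$ until reaching $\partial X_0$, avoiding the other arcs. The arc $b$ misses $D$.

The manifold $N\setminus\nu\bigl(\bigcup_{i\ne j}a_i\bigr)$ is connected. It has exactly two boundary components, one for each component of the tree with the edge $a_j$ deleted. Both $a_j$ and $b$ join these two components. So Lemma 3 allows us to replace $a_j$ by $b$. The arcs still form a tree, and one fewer of them meets $D$.

After at most $k$ replacements we have $M\to M'$ with $D\subset M'$. The surface $\partial M'$ is a connected sum of the surfaces $\partial X_i$. So it has genus $g$, and $\partial D$ is essential in it. Case 1 applies to $M'$. ∎

**Remarks.**

1. If $X$ is a handlebody, we can use Case 2 with a meridian disc at every stage. So the counterexamples to (2b) depend only on Lemmas 1 and 2.
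2. In general, crossing changes alone cannot prove Theorem A. By [O], one side of Homma's genus two surface cannot be made a handlebody by twists along unknots in that side. Lemma 3 avoids this obstruction because $c$ may be knotted.
3. Applying Theorem A in turn to each complementary region of a compact connected 3-submanifold of $S^3$ gives Fox's re-embedding theorem.

## 4. Proof of Theorem B

We use two published results.

- **The Lickorish–Wallace theorem with boundary** (see [R]). Let $W$ and $W'$ be compact connected oriented 3-manifolds. Every orientation-preserving homeomorphism $\partial W\to\partial W'$ extends to a homeomorphism $W_L\to W'$, for some integral surgery on a link $L$ in the interior of $W$.
- **The Poincaré conjecture** (Perelman; see [MT]). A closed simply connected 3-manifold is homeomorphic to $S^3$.

**Lemma 4.** *Let $F$ be the union of a disjoint system in a region $M$. Every loop in $M\setminus F$ is null-homologous in $M$. If $M$ is a handlebody, every such loop is null-homotopic in $M$.*

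*Proof.* Recording the signed crossings of a loop with $F_1,\dots,F_g$ defines a homomorphism $\varphi$ from $\pi_1(M)$ to the free group of rank $g$. It kills loops that miss $F$. It is onto because $\partial M\setminus\partial F$ is connected.

Since $H_1(M)\cong\mathbb Z^g$, the abelianization of $\varphi$ is an isomorphism. If $M$ is a handlebody, then $\varphi$ itself is an isomorphism, because finitely generated free groups are Hopfian. ∎

**Proof that 1 implies 2, with $L$ missing the system.** Let $F=\bigcup F_i$ be a disjoint system. Let $V$ be an abstract handlebody with $\partial V=\partial M$ in which the curves $\partial F_i$ bound disjoint meridian discs $D_i$. Add small handles to these discs to obtain a disjoint system $F'=\bigcup F_i'$ in $V$, with homeomorphisms $F_i\cong F_i'$ that are the identity on the boundary.

Cut $M$ along $F$, and cut $V$ along $F'$. The resulting manifolds are connected, because their boundaries are. Identify these boundaries using the identity of $\partial M$ and the homeomorphisms $F_i\cong F_i'$. Apply the Lickorish–Wallace theorem and reglue. This gives an integral surgery on a link $L\subset M\setminus F$ with
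$$(M_L,F)\cong(V,F')\quad\text{rel }\partial M .$$

Adding a small meridian of a component with coefficient $\varepsilon=\pm1$, while adding $\varepsilon$ to that component's coefficient, does not change the result. By repeating this blow-up, we make all coefficients $\pm1$. The link still misses $F$. By Lemma 4, its components are null-homologous in $M$, and the surgery cores are null-homotopic in $V$.

It remains to identify $S^3_L=V\cup X$, where $X=\overline{S^3\setminus M}$. We use the degree-one map of [La], as in [OS]. The identity of $\partial M$ extends to a map $M\to V$ that sends a product neighbourhood of each $F_i$ to one of $D_i$, and sends the rest of $M$ to the remaining ball. These extensions exist because discs and balls are contractible.

Together with the identity of $X$, this is a degree-one map $S^3\to V\cup X$. Such a map is onto on fundamental groups. So $V\cup X$ is simply connected, and hence is $S^3$. ∎

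**Proof that 2 implies 1.** Let $D_1,\dots,D_g$ be a meridian disc system of $M_L$. Let $r$ be the usual collapse of $M_L$ onto a wedge $R$ of $g$ circles, with $D_i=r^{-1}(p_i)$ for a point $p_i$ of the $i$-th circle.

The surgery cores are null-homotopic. So on the boundary of each surgery solid torus, $r$ lifts to the universal cover of $R$, which is contractible. Therefore $r|_{M\setminus\nu(L)}$ extends over the original solid tori to a map $r':M\to R$.

Make $r'$ transverse to the points $p_i$ without changing it near $\partial M$. Their preimages are disjoint two-sided surfaces with boundaries $\partial D_1,\dots,\partial D_g$. Discarding closed components leaves a disjoint system. ∎

**Remark (the role of the Poincaré conjecture).** The statement that the link in (2a) can be chosen to miss any given system implies the Poincaré conjecture by classical arguments.

Let $\Sigma$ be a homotopy 3-sphere. Haken [H, Theorem 1] gives a simplicial degree-one map $f:S^3\to\Sigma$ such that all points with more than one preimage lie in a handlebody $V$. Enlarge $V$ slightly. Then $M=f^{-1}(V)$ is a region, and the preimages of generic meridian discs of $V$ contain a disjoint system $F$.

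Suppose that a surgery in $M\setminus F$ turns $(S^3,M)$ into $(S^3,H)$, with $H$ a handlebody. A parallel copy of $\partial F_i$ in $\partial H$ misses $F$. By Lemma 4 and Dehn's lemma, each $\partial F_i$ therefore bounds a disc in $H$. So $f|_{\partial M}$ extends to a homeomorphism $H\to V$. Combining it with $f$ outside $M$ gives $S^3\cong\Sigma$.
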